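\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\K{\mathcal K}
\def\Z{\mathcal Z}
\def\W{\mathcal W}
\def\LL{\mathcal L}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Selection of minimizing gradient Young measures by interfacial energy in three-dimensional nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-well elastic energy can have infinitely many minimizing gradient Young measures, and one would like to know which of them survive a vanishing interfacial energy. We answer this question for a class of frame-indifferent energies in three dimensions, with interfacial term $\eps|D^2y|$ and affine boundary data on the relative boundary of the quasiconvex hull of the wells. We prove that the minimum energy divided by $\eps^{2/3}$ converges. The limit is the constant of a scalar Kohn--M\"uller cell problem times an explicit integral over the chords of the domain. Under a concavity condition on the elastic compliances, minimizers generate a single Young measure, the laminate of the two wells adjacent to the boundary datum. Some such condition is needed, since a sufficiently soft outer well is always used. The results are exact on cylinders with arbitrary Lipschitz cross-section, and on arbitrary bounded Lipschitz domains when one elastic modulus vanishes. Otherwise the asymptotics and the selection hold up to an error that tends to zero with this modulus.
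\end{abstract}

\section{Introduction}

In the theory of Ball and James \cite{BJ1,BJ2}, martensitic microstructures are described by minimizing sequences of
$$E(y)=\int_\Omega\phi(\nabla y)\dd x,\qquad y=\bar y\ \text{ on }\partial\Omega,$$
where $\phi\ge0$ vanishes on a finite union $\K$ of wells $SO(3)U_j$. When $\inf E=0$, the candidate microstructures form the set
$$\mathcal A=\Bigl\{\nu:\ \supp\nu_x\subset\K,\ \int F\dd\nu_x(F)=\nabla y(x)\text{ a.e., for a Lipschitz $y$ with $y=\bar y$ on }\partial\Omega\Bigr\}$$
of parametrized probability measures. This set may be infinite, and $E$ does not distinguish between its elements. It is therefore natural to consider
\begin{equation}\label{E}
E^\eps(y)=\int_\Omega\phi(\nabla y)\dd x+\eps|D^2y|(\Omega),
\end{equation}
and to retain only the set $\mathcal B$ of Young measures generated by gradients of minimizers of $E^{\eps_j}$, for some $\eps_j\downarrow0$.

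Della Porta \cite{DP} posed the problem of describing $\mathcal B$, both for \eqref{E} and for the regularization $\eps^2|\nabla^2y|^2$. He regarded the general three-dimensional problem as out of reach, and studied the one-dimensional functional of M\"uller \cite{M} with three wells $z_1<0<z_2<z_3$. He proved that if $z_3\le3|z_1|$ the third well disappears in the limit, and he suggested that $\mathcal B$ is much smaller than $\mathcal A$ in three dimensions as well.

In more than one dimension the boundary condition makes the twins branch. Kohn and M\"uller \cite{KM1,KM2} showed in a scalar model that the minimum energy is then of order $\eps^{2/3}$, and Conti \cite{C} proved asymptotic self-similarity of the minimizers. Scaling laws are now known in geometrically linear elasticity \cite{CO,CM}, for two frame-indifferent wells in the plane \cite{CC}, and for higher-order laminates (see \cite{HMR} and its references). They determine the energy up to a multiplicative constant. This is not enough for the selection problem, because laminates of different pairs of wells can be realized with the same power of $\eps$. Upper bounds for the prefactor in the scalar model are given in \cite{DHR}, and Otto and Viehmann \cite{OV} proved the existence of the analogous prefactor for uniaxial ferromagnets. To our knowledge, the existence of the prefactor was not known for any frame-indifferent model with branching.

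Here we identify the prefactor, and then $\mathcal B$, for a class of three-dimensional frame-indifferent energies. We take $\bar y(x)=x$ and assume:
\begin{itemize}
\item[(H1)] $\phi\colon\R^{3\times3}\to[0,+\infty]$ is continuous, frame-indifferent, finite where $\det F>0$, and $\phi(F)\ge c|F|^2-c^{-1}$. Its zero set is $\K=\bigcup_jSO(3)U_j$, for finitely many positive definite symmetric $U_j$.
\item[(H2)] $U_je_2=e_2$, $\det U_j=1$ and $|U_je_1|\le1$ for all $j$. The wells with $|U_je_1|=1$ are then of the form
$$SO(3)A_i,\qquad A_i=I+z_i\,e_1\otimes e_3,\qquad z_1<\dots<z_N,$$
and we suppose that $z_1<0<z_N$ and $0\notin\Z:=\{z_1,\dots,z_N\}$.
\item[(H3)] $\phi$ is $C^2$ near $\K$, $\phi(FR)=\phi(F)$ for the half-turn $R$ about $e_2$, and
$$\phi(F)\ge c\min\{|Fe_2-(\cof F)e_2|^2,1\}.$$
\end{itemize}
The last inequality is weaker than the usual condition $\phi\ge c\dist^2(\cdot,\K)$. Hypothesis (H2) is a normal form. It covers wells with equal determinants and a common eigenvector and eigenvalue, as in the tetragonal-to-orthorhombic and tetragonal-to-monoclinic transformations, with any affine datum outside $\K$ on the relative boundary of the quasiconvex hull (see Section \ref{s7}).

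The domain $\Omega$ is either a bounded Lipschitz domain in $\R^3$, or a \emph{cylinder} $(\R/\mathbb Z)\times\omega$ with $\omega\subset\R^2$ a bounded Lipschitz domain. A deformation $y$ is admissible if $u:=y-x\in H^1_0(\Omega;\R^3)$ and $\nabla u\in BV$. On a cylinder, $u$ is thus periodic in $x_1$ and is otherwise an arbitrary three-dimensional displacement. In \eqref{E} we allow any norm on third-order tensors, normalized by $|e_1\otimes e_3\otimes e_3|=1$. Minimizers exist by the direct method. The relaxed problem is described by the following proposition.

\begin{proposition}\label{relaxed}
Assume {\rm(H1)--(H2)}. Then $\mathcal A$ is the set of probability measures
\begin{equation}\label{A}
\nu_x=\sum_{i=1}^N\lambda_i(x)\delta_{A_i}\qquad\text{with}\qquad\sum_{i=1}^N\lambda_i(x)z_i=0\quad\text{a.e.}
\end{equation}
If $y^j$ is admissible and $E(y^j)\to0$, then $\dist(\nabla y^j,\{A_1,\dots,A_N\})\to0$ in $L^2$, and every Young measure generated by a subsequence of $\nabla y^j$ lies in $\mathcal A$.
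\end{proposition}

The measures \eqref{A} are laminates, hence gradient Young measures. For $N\ge3$ they form an infinite-dimensional family, as in \cite{DP}.

Let $Q_i(G)=\frac12D^2\phi(A_i)[G,G]$. Two elastic moduli of each phase enter our results:
$$\mu_i=\mu(z_i):=\min_{b\in\R^3}Q_i(e_1\otimes e_2+b\otimes e_3),\qquad\alpha_i:=\min_{b\in\R^3}Q_i(e_1\otimes e_1+b\otimes e_3).$$
By Lemma \ref{taylor} below, $\mu_i>0$. We set $\alpha:=0$ if $\Omega$ is a cylinder and $\alpha:=\max_i\alpha_i$ otherwise. For $v\in H^1_0((0,1)\times(0,T))$ with $v_t\in\Z$ a.e., consider the Kohn--M\"uller energy
$$J(v)=\int_0^1\Bigl(\int_0^T\mu(v_t)\,v_s^2\dd t+\Var v_t(s,\cdot)\Bigr)\dd s,$$
where $\Var$ is the total variation on $(0,T)$. Define
$$\kappa:=\inf_{T,\,v}\frac{J(v)}T,\qquad\LL(\Omega):=\int_\Omega\ell(x)^{-2/3}\dd x,$$
where $\ell(x)$ is the length of the longest open segment in $\Omega$ that contains $x$ and is parallel to $e_2$. Both numbers are positive and finite. Our results are exact under the assumption
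\begin{itemize}
\item[(H4)] $\alpha=0$, that is, $\Omega$ is a cylinder or $\alpha_1=\dots=\alpha_N=0$.
\end{itemize}

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H4)}. Then
$$\lim_{\eps\downarrow0}\eps^{-2/3}\min E^\eps=\kappa\,\LL(\Omega).$$
Without {\rm(H4)}, the lower limit is at least $\kappa\LL(\Omega)$, and for every $\delta>0$ the upper limit is at most $\kappa\LL(\Omega)+\delta+C_\delta\alpha$, where $C_\delta$ depends only on $\delta$, $\Omega$, $\Z$ and the $\mu_i$.
\end{theorem}

Let $z_-<0<z_+$ be the two elements of $\Z$ adjacent to $0$, with corresponding $A_\pm$ and $\mu_\pm$. We call the remaining $A_i$ the \emph{outer} wells, and denote by $\lambda_{\rm out}$ the sum of their volume fractions in \eqref{A}. The selection depends on the following condition on the compliances $1/\mu_i$:
\begin{itemize}
\item[(H5)] if $p$ is the affine function with $p(z_\pm)=1/\mu_\pm$, then $1/\mu_i\le p(z_i)$ for all $i$.
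\end{itemize}
It holds, for instance, if $\mu_-=\mu_+\le\mu_i$ for all $i$. It places no restriction on the number or the positions of the wells.

\begin{theorem}\label{T2}
Assume {\rm(H1)--(H5)}. Then $\mathcal B$ consists of the single measure
$$\nu^*=\frac{z_+}{z_+-z_-}\,\delta_{A_-}-\frac{z_-}{z_+-z_-}\,\delta_{A_+}.$$
More precisely, assume only {\rm(H1)--(H3)} and {\rm(H5)}. If $\eps_j\downarrow0$, $E^{\eps_j}(y^j)\le C\eps_j^{2/3}$ and $\nabla y^j$ generates $\nu$, then
\begin{equation}\label{gap}
\liminf_j\eps_j^{-2/3}E^{\eps_j}(y^j)\ge\kappa\LL(\Omega)+c\Bigl(\int_\Omega\lambda_{\rm out}\dd x\Bigr)^{3/2},
\end{equation}
where $c>0$ depends only on $\Omega$, $\Z$ and the $\mu_i$.
\end{theorem}

Thus, even without (H4), the outer volume fraction of the elements of $\mathcal B$ tends to zero with $\alpha$. In \cite{DP} the selected measure does not depend on the curvature of the potential at the wells. In three dimensions it does, already for three wells.

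\begin{theorem}\label{T3}
Assume {\rm(H1)--(H4)} and $z_N>z_+$. There is $\mu_*>0$, depending only on $\Z$ and $\mu_1,\dots,\mu_{N-1}$, such that if $\mu_N<\mu_*$ then $\int_\Omega\lambda_N\dd x>0$ for every $\nu\in\mathcal B$. In particular $\nu^*\notin\mathcal B$.
\end{theorem}

We do not determine the exact limit on a bounded domain with $\alpha>0$, and we do not treat the regularization $\eps^2|\nabla^2y|^2$.

The proofs have two main ingredients. The first is a reduction of \eqref{E} to $J$ with no loss in the constant. It combines a Korn-type inequality, obtained from the minors relations used in \cite{BJ2}, with an average of blow-ups in the spirit of \cite{AM,SS}. The second is a map that removes the outer wells from a competitor for $J$ while lowering its energy, so that the optimal branching pattern never has to be found. This map is an $L^2$ projection in sheared coordinates. It is closely related to the Wasserstein projection onto bounded densities, which was shown in \cite{DMSV} not to increase the total variation.

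Section \ref{s2} contains the proof of Proposition \ref{relaxed} and two estimates for $\phi$. Section \ref{s3} concerns the cell problem. The upper and lower bounds of Sections \ref{s4} and \ref{s5} give Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{s6}, and Section \ref{s7} discusses the hypotheses and gives examples. Throughout, $c$ and $C$ are positive constants independent of $\eps$, displacements are extended by zero outside $\Omega$, and $\W:=\{A_1,\dots,A_N\}$.

\section{The relaxed problem}\label{s2}

\begin{proof}[Proof of Proposition \ref{relaxed}]
By (H2), $|Fe_1|\le1$ and $|Fe_2|=1$ on $\K$, and the matrices of $\K$ that fix $e_1$ and $e_2$ are exactly those of $\W$. If $\nu\in\mathcal A$, the mean of its barycentre is $I$. Hence, for $k=1,2$,
$$\int_\Omega\int|Fe_k-e_k|^2\dd\nu_x\dd x=\int_\Omega\int(|Fe_k|^2-1)\dd\nu_x\dd x\le0.$$
So $\supp\nu_x\subset\W$ and $\partial_2u=0$. Therefore $u=0$, which gives \eqref{A}. Conversely, the measures \eqref{A} have barycentre $I$.

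If $E(y^j)\to0$, then $\dist(\nabla y^j,\K)\to0$ in $L^2$ by (H1). The same identity gives $\partial_ku^j\to0$ in $L^2$ for $k=1,2$. By compactness, for every $\delta>0$,
$$\dist(F,\W)\le\delta+C_\delta\bigl(\dist(F,\K)+|Fe_1-e_1|+|Fe_2-e_2|\bigr),$$
so $\dist(\nabla y^j,\W)\to0$ in $L^2$. Finally $u^j\to0$ by Poincar\'e's inequality in $x_2$, so any Young measure generated by $\nabla y^j$ has barycentre $I$.
\end{proof}

The next lemma controls five entries of $\nabla u$ at the order of the energy.

\begin{lemma}\label{korn}
Assume {\rm(H1)--(H3)}. Every admissible $y$ satisfies
$$\int_\Omega\bigl(|\partial_2u|^2+|\nabla u_2|^2\bigr)\dd x\le CE(y).$$
\end{lemma}

\begin{proof}
Fix $\Lambda$ such that $\phi(I+G)\ge c|G|^2$ for $|G|>\Lambda$. We use Lipschitz truncation (\cite[Section 6.6.3]{EG}, \cite[Proposition A.1]{FJM}). There is a map $\bar u$ with $|\nabla\bar u|\le C\Lambda$ and
$$\Lambda^2|\{\bar u\ne u\}|+\int|\nabla\bar u-\nabla u|^2\le C\int_{\{|\nabla u|>\Lambda\}}|\nabla u|^2\le CE(y).$$
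It is a Lipschitz extension of $u$ from a sublevel set of the maximal function of $|\nabla u|$. Hence it has compact support in $\R^3$, or in $(\R/\mathbb Z)\times\R^2$ for a cylinder. It suffices to estimate $\bar u$.

Let $F=I+\nabla\bar u$, $a=Fe_2-e_2$ and $b=(\cof F)e_2-e_2$. Then
$$a\cdot b=\det F-F_{22}-(\cof F)_{22}+1$$
is a null Lagrangian vanishing at $I$, so its integral is zero. As $F$ is bounded, (H3) gives
$$\int(|a|^2+|b|^2)=\int|Fe_2-(\cof F)e_2|^2\le CE(y)+C|\{\bar u\neq u\}|\le CE(y).$$
Now $\partial_2\bar u=a$. From $F^T\cof F=(\det F)I$ and $\det F=(e_2+a)\cdot(e_2+b)$ we also get
$$|\nabla\bar u_2|=|F^Te_2-e_2|=|(\det F-1)e_2-F^Tb|\le C(|a|+|b|).\qedhere$$
\end{proof}

\begin{lemma}\label{taylor}
Assume {\rm(H1)--(H3)}. Then $\mu_i>0$, and there are linear maps $b_i$ such that, for $\xi=\xi_1e_1+\xi_2e_2$,
\begin{equation}\label{corr}
Q_i(e_1\otimes\xi+b_i(\xi)\otimes e_3)=\alpha_i\xi_1^2+\mu_i\xi_2^2.
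\end{equation}
Moreover
\begin{equation}\label{below}
\phi(F)\ge(\mu_i-o(1))\,(Fe_1\cdot Fe_2)^2\qquad\text{as }F\to A_i.
\end{equation}
\end{lemma}

\begin{proof}
The map $F\mapsto RFR$ preserves $\phi$ and $A_i$. It changes the sign of the entries $12,21,23,32$, which we call odd, and fixes the others. Even and odd matrices are therefore $Q_i$-orthogonal. This gives \eqref{corr}, and shows that $\mu_i$ is attained at some $b$ parallel to $e_2$.

For $G=G_{12}\,e_1\otimes e_2+G_{23}\,e_2\otimes e_3$ and $F=A_i+G$ we have
$$Fe_2-(\cof F)e_2=Fe_2-Fe_3\times Fe_1=G_{12}e_1+G_{23}e_3.$$
By (H3), $Q_i$ is positive definite on such $G$. In particular $\mu_i>0$.

By frame indifference and QR factorization, we may assume in \eqref{below} that $F$ is upper triangular. Write $F=F^e+G$, with $F^e$ even and $G$ as above. The function $\tau\mapsto\phi(F^e+\tau G)$ is even, so
$$\phi(F)=\phi(F^e)+Q_i(G)+o(|G|^2)\ge(1-o(1))Q_i(G)\ge(\mu_i-o(1))G_{12}^2.$$
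Since $Fe_1\cdot Fe_2=F_{11}G_{12}$ and $F_{11}\to1$, this proves \eqref{below}.
\end{proof}

\section{The cell problem}\label{s3}

A \emph{zigzag} is a continuous function $f$ on an interval that has finitely many affine pieces, with slopes in $\Z$. We denote by $n(f)$ the number of its maximal pieces, so that $\Var f'$ is comparable to $n(f)-1$.

A \emph{pattern} on a rectangle is an $H^1$ function $v(s,t)$ with $v_t\in\Z$ a.e. and $J(v)<\infty$, where the integrals in $J$ are taken over that rectangle. Patterns are continuous, and $v(s):=v(s,\cdot)$ is a zigzag for a.e. $s$. A \emph{cell pattern} is a pattern in $H^1_0((0,1)\times(0,T))$. For $g\colon\Z\to[0,\infty)$ we put
$$J_g(v):=J(v)+\iint g(v_t),\qquad\kappa(g):=\inf\{J_g(v)/T:\ T>0,\ v\text{ a cell pattern of height }T\}.$$
Thus $\kappa=\kappa(0)$. The term \emph{piecewise affine} always refers to finitely many polyhedral pieces.

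Every cell pattern has a slice with $n(v(s))\le CJ(v)$, and $\int|v(s)|\dd t\ge cl^2$ on each piece of length $l$. Since $v(0)=0$, we obtain
\begin{equation}\label{L1}
\iint|v_s|\ge cT^2/J(v),
\end{equation}
with $c$ depending only on $\Z$. By the Cauchy--Schwarz inequality, $\kappa>0$.

\begin{lemma}\label{interp}
Let $f_0,f_1$ be zigzags on $[0,T]$ that vanish at both ends, and let $L>0$. There is a piecewise affine pattern $v$ on $(0,L)\times(0,T)$ with $v(0)=f_0$, $v(L)=f_1$ and $v=0$ for $t\in\{0,T\}$. It uses only slopes of $f_0$ and $f_1$, and
$$n(v(s))\le2n(f_0)+2n(f_1),\qquad|v_s|\le\frac{\|f_1-f_0\|_\infty}L,\qquad\iint v_s^2\le\frac{3\|f_1-f_0\|_2^2}L.$$
\end{lemma}

\begin{proof}
Let $[a,b]$ be a maximal interval on which both functions are affine. Let $f=f_1-f_0$ and $\theta=s/L$. Prescribe $v=(1-\theta)f_0+\theta f_1$ at $t=a$. Give $v(s)$ the slope of $f_1$ on $(a,a+\theta(b-a))$ and the slope of $f_0$ on the rest of $(a,b)$. Then $v=(1-\theta)f_0+\theta f_1$ at $t=b$ too. The function $v$ is affine on two triangles, where $v_s$ equals $f(a)/L$ and $f(b)/L$ respectively. Since $f$ is affine, $(b-a)(f(a)^2+f(b)^2)\le6\int_a^bf^2$, and the estimates follow.
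\end{proof}

We next fix a version of the period-doubling construction of \cite{KM1,KM2}. Let $f_k$ be the sawtooth of period $2^{-k}T$ that starts from $0$, rises with slope $z_+$ and returns to $0$ with slope $z_-$. Define $w^T(d,t)$, which is $T$-periodic in $t$, by $w^T(3^{-k},\cdot)=f_k$ for $k\ge0$, by Lemma \ref{interp} between these values of $d$, and by $w^T(0,\cdot)=0$ and $w^T(d,\cdot)=f_0$ for $d\ge1$. In the $k$-th generation $3^{-k-1}\le d\le3^{-k}$ we have, on one period,
\begin{equation}\label{ref}
|w^T|\le C2^{-k},\qquad|\partial_dw^T|\le C(3/2)^k,\qquad n(w^T(d))\le C2^k,
\end{equation}
with $C=C(T,\Z)$. The energy of this generation is $O((3/4)^k)$. Hence $w^T(\min\{s,1-s\},t)$ is a cell pattern, and $\kappa(g)<\infty$.

The upper bound requires control of all second derivatives, while $J$ controls only $v_{tt}$. The following density result closes this gap.

\begin{lemma}\label{dense}
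Let $v$ be a cell pattern of height $T$ and let $\delta>0$. There are $\theta>0$ and a cell pattern $\tilde v$ of height $T$ with $J(\tilde v)\le J(v)+\delta$, such that $\tilde v=w^T(\min\{s,1-s\},t)$ where $\min\{s,1-s\}\le\theta$, and $\tilde v$ is piecewise affine elsewhere.
\end{lemma}

\begin{proof}
We regard $v$ as an $H^1$ curve in $L^2(0,T)$. Write $n(s)=n(v(s))$ and $J(v)=\int_0^1e(s)\dd s$, and note that $n\in L^1$. If $v(s_0)$ and $v(s_1)$ are zigzags, Lemma \ref{interp} joins them over $(s_0,s_1)$ with energy at most
\begin{equation}\label{crude}
C\int_{s_0}^{s_1}e\dd s+C(s_1-s_0)(n(s_0)+n(s_1)).
\end{equation}

\textbf{Step 1:} the ends. As $n\in L^1$, there are $a\to0$ with $a(n(a)+n(1-a))\to0$. Also $\|v(a)\|_2^2/a\le C\int_0^ae\to0$. Take $\tilde v=w^T$ on $(0,a/2)$ and join $w^T(a/2)$ to $v(a)$ by Lemma \ref{interp}. By \eqref{ref}, the energy of $\tilde v$ on $(0,a)$ tends to zero. We do the same near $s=1$ and fix a small such $a$.

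\textbf{Step 2:} good intervals. Say that two values of $s$ are of the same type if the zigzags $v(s)$ have the same ordered list of slopes. There are countably many types. So almost every $s_0$ is a density point of its type, a Lebesgue point of $e$, and a point of differentiability of the curve $v$.

Fix such an $s_0$ and let $s_1\downarrow s_0$ within its type. Then $v(s_1)\to v(s_0)$ uniformly. Every kink of $v(s_0)$ is a limit of kinks of $v(s_1)$, and their numbers agree, so the kinks converge in order. Write the $m$-th piece of $v(s_i)$ as $\zeta_mt+c_m(s_i)$, for $i=0,1$, and interpolate each $c_m$ linearly in $s$. The kinks then move linearly and stay ordered. This defines a piecewise affine pattern $\tilde v$ on $(s_0,s_1)\times(0,T)$ that vanishes for $t\in\{0,T\}$.

On its $m$-th piece, $\tilde v_s$ is a constant. This constant equals $(v(s_1)-v(s_0))/(s_1-s_0)$ on the common part of the $m$-th pieces of $v(s_0)$ and $v(s_1)$. By differentiability in $L^2$, it converges to the value of $v_s(s_0,\cdot)$ on the $m$-th piece of $v(s_0)$. Consequently the energy of $\tilde v$ is
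$$(e(s_0)+o(1))(s_1-s_0)=\int_{s_0}^{s_1}e\dd s+o(s_1-s_0).$$

\textbf{Step 3:} covering. Given $\eta>0$, choose $K\ge\max\{n(a),n(1-a),1\}$ with $K|\{n>K\}|\le\eta$. By Vitali's theorem, there are finitely many disjoint intervals $[s_0,s_1]\subset(a,1-a)$ as in Step 2, with $n(s_0)=n(s_1)\le K$ and error at most $\eta(s_1-s_0)$, that cover $\{n\le K\}\cap(a,1-a)$ up to measure $\eta/K$. The remaining gaps have total length at most $2\eta/K$, and $n\le K$ at their endpoints. By \eqref{crude}, they can be filled with total energy at most $C\int_{\rm gaps}e+C\eta$. This tends to zero with $\eta$.
\end{proof}

For the lower bound we need weaker boundary conditions. Let $m_g(L,M)$ be the infimum of $J_g(V)/M$ over the patterns $V$ on $(0,L)\times(0,M)$ that are constant on $\{s=0\}$ and constant on $\{s=L\}$. The two constants may differ.

\begin{lemma}\label{free}
$\liminf_{M\to\infty}m_g(L,M)\ge L^{1/3}\kappa(L^{2/3}g)$.
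\end{lemma}

\begin{proof}
If $v(s,t)=L^{-2/3}V(Ls,L^{2/3}t)$, then $J_g(V)=LJ_{L^{2/3}g}(v)$. So we may take $L=1$. Keep the half $\{s<1/2\}$ or $\{s>1/2\}$ with the smaller energy, reflect it across $s=1/2$, and subtract a constant. We may thus assume that $V(0)=V(1)=0$.

Suppose that $J_g(V)\le KM$, and let $0<\eta<1/2$. There are $t_0\in(0,\eta M)$ and $t_1\in(M-\eta M,M)$ such that $b_i:=V(\cdot,t_i)\in H^1_0(0,1)$ and $\int|b_i'|^2\le CK/\eta$. Choose an integer $S=S(K,\eta)$ with $S\min\{|z_-|,z_+\}\ge\|b_i\|_\infty$. Keep $V$ on $\{t_0\le t\le t_1\}$. For $t=t_1+\tau$ with $0\le\tau\le S$, and for $t=t_0+\tau$ with $-S\le\tau\le0$, replace it by
$$\med\bigl\{b_i(s)+z_-\tau,\ w^1(\min\{s,1-s\},\tau),\ b_i(s)+z_+\tau\bigr\},$$
where $\med$ denotes the middle of three numbers. This function equals $b_i$ at $\tau=0$, and it vanishes for $|\tau|=S$ and for $s\in\{0,1\}$. Its slopes are $z_\pm$, its $s$-derivative is bounded by $|b_i'|+|\partial_dw^1|$, and its slices have at most $C$ times as many pieces as those of $w^1$.

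We obtain a cell pattern of height at least $(1-2\eta)M$ and energy at most $J_g(V)+C(K,\eta,g)$. Divide by $M$, and let first $M\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Construction of an upper bound}\label{s4}

We assume (H1)--(H3). On a cylinder we use only displacements independent of $x_1$, and we identify $\Omega$ with $\omega$. Let $m=2$ in that case and $m=3$ otherwise. For an open coordinate box $B\subset\R^m$, set
$$\mathcal M^\eps(B):=\inf\Bigl\{\int_B\phi(I+\nabla u)\dd x+\eps|D^2u|(\overline B):\ u\text{ Lipschitz},\ u=0\text{ outside }B\Bigr\}.$$
Note that $\mathcal M^\eps(rB)=r^m\mathcal M^{\eps/r}(B)$.

\begin{proposition}\label{box}
Let $B$ have side $L_2$ in the direction $e_2$. For every $\delta>0$,
$$\limsup_{\eps\downarrow0}\eps^{-2/3}\mathcal M^\eps(B)\le\kappa L_2^{-2/3}|B|+\delta+C_\delta\alpha,$$
where $C_\delta$ depends only on $\delta$, $B$, $\Z$ and the $\mu_i$.
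\end{proposition}

\begin{proof}
By scaling, let $B=B'\times(0,L_3)$, where $B'=(0,1)$ if $m=2$ and $B'=(0,L_1)\times(0,1)$ if $m=3$. We write $x'$ and $\nabla'$ for the variable and the gradient in $B'$, and $d(x')=\dist(x',\partial B')$. Let $v$ be a cell pattern as in the conclusion of Lemma \ref{dense}, with $J(v)\le(\kappa+\delta)T$.

\textbf{Step 1:} the profile. We construct $V(x',t)$ on $B'\times[0,T]$, whose slices are zigzags vanishing at $t=0$ and $t=T$. For some $\theta>0$, it equals $w:=w^T(d(x'),t)$ on $\{d\le\theta\}$ and is piecewise affine elsewhere. It satisfies $\nabla'V\in L^2$ and
\begin{equation}\label{V}
\int_{B'}\Bigl(\int_0^T\mu(V_t)(\partial_2V)^2\dd t+\Var V_t\Bigr)\dd x'\le(\kappa+2\delta)T|B'|.
\end{equation}

If $m=2$, take $V=v$. If $m=3$, let $d_1=\min\{x_1,L_1-x_1\}$. Let $\tau(x_1)\ge0$ be piecewise affine, equal to $0$ where $d_1\le\theta$ and to $\sup|v|+\sup|w|$ where $d_1\ge2\theta$. Set
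$$V=\med\{w-\tau,\ v(x_2,t),\ w+\tau\}.$$
For small $\theta$ we have $V=w$ on $\{d\le\theta\}$, because there either $\tau=0$ or $v=w$. Also $V=v$ where $d_1\ge2\theta$. Everywhere, $|\partial_2V|\le|v_s|+|\partial_2w|$ and $n(V)\le C(n(v)+n(w))$. By \eqref{ref}, the region $\{d_1<2\theta\}$ contributes $o(1)$ to \eqref{V} as $\theta\to0$. We fix a small $\theta$. Finally, $|\partial_1V|\le|\partial_1w|+|\tau'|$ is square integrable.

Extend $V$ to be odd and $2T$-periodic in $t$. Then $V_t$ is even, so no new kinks appear, and $\nabla'V$ is odd.

\textbf{Step 2:} the displacement. Let $\Gamma=b_i(\nabla'V)$ on $\{V_t=z_i\}$, with $b_i$ as in \eqref{corr}. This field is odd in $t$. Approximate it in $L^2$ by a smooth field $\Gamma_*$ that is odd and $2T$-periodic in $t$ and compactly supported in $x'\in B'$. Then $\Psi=\int_0^t\Gamma_*$ is $2T$-periodic and vanishes for $t\in2T\mathbb Z$.

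Choose $h=(1+o(1))\eps^{1/3}$ with $L_3/h\in2T\mathbb N$, and an integer $K$ with $3^{-K}\le h^{5/2}<3^{1-K}$. Since $\frac52\log\frac32<\log3$, we have $h(3/2)^K\to0$. Let $V^K=V$ on $\{d\ge3^{-K}\}$. On $\{d\le3^{-K}\}$, let $V^K$ be the linear interpolation in $d$ between $0$ and the value of $V$ at $d=3^{-K}$. Define
$$u(x)=hV^K(x',x_3/h)\,e_1+h^2\Psi(x',x_3/h).$$
This map vanishes on $\partial B$.

\textbf{Step 3:} the energy. On $\{d>3^{-K}\}\cap\{V_t=z_i\}$ we have
$$I+\nabla u=A_i+h\bigl(e_1\otimes\nabla'V+\Gamma_*\otimes e_3\bigr)+O(h^2),$$
and the perturbation of $A_i$ tends to zero uniformly. The set $\{d<3^{-K}\}$ has measure $o(h^2)$. There $I+\nabla u$ is within $o(1)$ of the segment $[A_-,A_+]$, near which $\phi$ is bounded. By Taylor's formula and periodicity,
\begin{equation}\label{el}
\lim_{h\to0}h^{-2}\int_B\phi(I+\nabla u)\dd x=\frac{L_3}T\sum_i\int_{(B'\times(0,T))\cap\{V_t=z_i\}}Q_i(e_1\otimes\nabla'V+\Gamma_*\otimes e_3).
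\end{equation}
As $\Gamma_*\to\Gamma$, the integrand converges in $L^1$ to $\alpha_i(\partial_1V)^2+\mu_i(\partial_2V)^2$.

We turn to $|D^2u|(\overline B)$. The corrector $h^2\Psi$ and the faces $x_3\in\{0,L_3\}$ contribute $O(1)$. The component $\partial_{33}$ of the main term contributes
$$\frac{L_3}{hT}\Bigl(\int_{B'}\Var V_t\dd x'+o(1)\Bigr).$$
The other components are bounded by $C|\partial_t\nabla'V^K|+Ch|(\nabla')^2V^K|$, where the total variations are taken over one period. These are $O(1)$ on $\{d\ge\theta\}$.

In generation $k$, the function $t\mapsto\nabla'V$ has $O(2^k)$ jumps of size $O((3/2)^k)$, and $x'$ ranges over a set of measure $O(3^{-k})$. For fixed $t$, the function $d\mapsto V$ has $O(1)$ affine pieces in this generation, with slopes $O((3/2)^k)$. The interpolation layer, including the jump of the gradient on $\partial B'$, obeys the same bounds on these total variations as generation $K$. The other components therefore contribute $O(K+h(3/2)^K)=o(1/h)$.

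Together with \eqref{V} and \eqref{el}, this gives
$$\limsup_{\eps\downarrow0}\eps^{-2/3}\mathcal M^\eps(B)\le(\kappa+2\delta)|B|+\alpha\frac{L_3}T\int_{B'\times(0,T)}(\partial_1V)^2.$$
The profile $V$ depends only on $\delta$, $B$, $\Z$ and the $\mu_i$. Renaming $\delta$ completes the proof.
\end{proof}

\begin{proposition}\label{upper}
For every $\delta>0$,
$$\limsup_{\eps\downarrow0}\eps^{-2/3}\min E^\eps\le\kappa\LL(\Omega)+\delta+C_\delta\alpha,$$
with $C_\delta$ as in Theorem \ref{T1}.
\end{proposition}

\begin{proof}
Let $\Omega_\rho$ be the union of the closed dyadic cubes of side $\rho$ contained in $\Omega$. Group these cubes into maximal rows parallel to $e_2$, and let $\ell_\rho(x)$ be the length of the row containing $x$. Then $\ell_\rho\to\ell$ a.e., and on $\Omega_\rho$
$$\ell_\rho\ge\max\{\rho,\ \dist(\cdot,\partial\Omega)-2\rho\}\ge\tfrac13\dist(\cdot,\partial\Omega).$$
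Since $\Omega$ is Lipschitz, $\dist(\cdot,\partial\Omega)^{-2/3}$ is integrable. By dominated convergence, the sum of $L_2^{-2/3}|B|$ over the rows $B$, which equals $\int_{\Omega_\rho}\ell_\rho^{-2/3}$, tends to $\LL(\Omega)$. We apply Proposition \ref{box} in each row.

The rest of $\Omega$ is tiled by maximal dyadic cubes of sides $r<\rho$, and at most $Cr^{1-m}$ of them have side $r$. By Proposition \ref{box}, there is $\eps_0$ such that $\mathcal M^\eps((0,1)^m)\le C(1+\alpha)\eps^{2/3}$ for $\eps\le\eps_0$. By scaling, the cubes with $r\ge\eps/\eps_0$ can be filled with total energy at most
$$C(1+\alpha)\sum_{r<\rho}r^{1-m}r^m(\eps/r)^{2/3}\le C(1+\alpha)\rho^{1/3}\eps^{2/3}.$$
On the remaining set, which has measure $O(\eps)$, we take $u=0$. The sum of these finitely many displacements is admissible. It remains to choose $\rho$ small.
\end{proof}

\section{Construction of a lower bound}\label{s5}

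We prove the lower bound for the energy perturbed by a linear function of the volume fractions. This is what allows us to identify the Young measure in Section \ref{s6}.

\begin{proposition}\label{lower}
Assume {\rm(H1)--(H3)}. Let $\eps_j\downarrow0$ and $E^{\eps_j}(y^j)\le C\eps_j^{2/3}$, and suppose that $\nabla y^j$ generates the measure \eqref{A}. Then, for every $g\colon\Z\to[0,\infty)$,
$$\liminf_j\eps_j^{-2/3}E^{\eps_j}(y^j)+\int_\Omega\sum_ig(z_i)\lambda_i\dd x\ge\int_\Omega\ell^{-2/3}\kappa(\ell^{2/3}g)\dd x.$$
\end{proposition}

\begin{proof}
We often omit the index $j$. Set
$$h=\eps^{1/3},\qquad\theta=h+\int_\Omega\dist^2(\nabla y,\W)\dd x,\qquad\rho=h\theta^{-1/2}.$$
By Proposition \ref{relaxed}, $\theta\to0$. Hence $h/\rho\to0$, while $\rho\le h^{1/2}\to0$.

\textbf{Step 1:} averaging. Choose a continuous, compactly supported $\hat g\ge0$ on $\R^{3\times3}$ with $\hat g(A_i)=g(z_i)$. Consider the following measure and function, both carried by $\Omega$:
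\begin{align*}
\mathsf m_j&=\bigl(h^{-2}\phi(\nabla y)+\hat g(\nabla y)\bigr)\dd x+h|D^2y|,\\
\psi_j&=h^{-2}\bigl(|\partial_2u|^2+|\nabla u_2|^2\bigr)+|\nabla u|^2+\theta^{-1}\dist^2(\nabla y,\W).
\end{align*}
The left-hand side of the claim is $\liminf_j\mathsf m_j(\Omega)$. By Lemma \ref{korn} and (H1), $\int\psi_j\le C$. Fix $\eta>0$ and $M\in\mathbb N$, and let $Y=(0,1)\times\R\times(0,M)$. For each base point $(a,b)$ define
$$X_j(r,s,t)=(a+\rho r,\ s,\ b+ht),\qquad f_M(a,b)=\liminf_j\frac{(\mathsf m_j+\eta\psi_j\dd x)(X_j(Y))}{\rho hM}.$$
Fubini's theorem and Fatou's lemma give
\begin{equation}\label{fatou}
\iint f_M\dd a\dd b\le\liminf_j\mathsf m_j(\Omega)+C\eta.
\end{equation}

By the area formula, for a.e. $(a,b)$ the line $\{(a,s,b):s\in\R\}$ meets $\partial\Omega$ in finitely many points, and is transversal to a tangent plane at each of them. Fix such a line. Its intersection with $\Omega$ consists of finitely many intervals $S$, and at both ends of each the line leaves $\overline\Omega$. We claim that
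\begin{equation}\label{claim}
f_M(a,b)\ge\sum_Sm_g(|S|,M).
\end{equation}
Given this, let $M\to\infty$ in \eqref{fatou}, using Fatou's lemma and Lemma \ref{free}, and then let $\eta\to0$. The proposition follows, since
$$\iint\sum_S|S|^{1/3}\kappa(|S|^{2/3}g)\dd a\dd b=\int_\Omega\ell^{-2/3}\kappa(\ell^{2/3}g)\dd x.$$

\textbf{Step 2:} compactness. To prove \eqref{claim}, assume $f_M(a,b)<\infty$ and pass to a subsequence that realizes the lower limit. On $Y$ define
$$v_j=\frac{u_1}h\circ X_j,\quad F_j=\nabla y\circ X_j,\quad P_j=\frac{\partial_2u}h\circ X_j,\quad G_j=\frac{\partial_1u_2}h\circ X_j,\quad H_j=\frac{\partial_3u_2}h\circ X_j.$$
The bound on $\psi_j$ shows that $P_j,G_j,H_j$ are bounded in $L^2(Y)$. It also bounds in $L^2(Y)$ the derivatives
$$\partial_rv_j=\theta^{-1/2}\partial_1u_1\circ X_j,\qquad\partial_sv_j=P_j\cdot e_1,\qquad\partial_tv_j=\partial_3u_1\circ X_j,$$
where we use $|\partial_1u|\le\dist(\nabla y,\W)$. The $v_j$ are supported in a fixed bounded set. Along a subsequence, $v_j\to v$ weakly in $H^1$ and strongly in $L^2$, and $G_j\rightharpoonup G$ in $L^2$.

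Since $\partial_tG_j=(h/\rho)\partial_rH_j\to0$ in distributions, $G=G(r,s)$ does not depend on $t$. Moreover $v=0$ whenever $(a,s,b)\notin\overline\Omega$. So the trace of $v$ vanishes at both ends of each $S$.

Let $S'\Subset S$ and $Y'=(0,1)\times S'\times(0,M)$. For large $j$ we have $X_j(Y')\subset\Omega$. Therefore $\dist(F_j,\W)\to0$ in $L^2(Y')$, and $|\partial_{tt}v_j|(Y')\le C$. The difference quotient of $v_j$ with step $\tau$ in $t$ differs from $\partial_tv_j$ by at most $C\tau$ in $L^1$, and it converges strongly for fixed $\tau$. It follows that $\partial_tv_j\to v_t$ in $L^1(Y')$. Consequently
\begin{equation}\label{strong}
v_t\in\Z\ \text{ a.e. in }Y',\qquad F_j\to I+v_t\,e_1\otimes e_3\ \text{ in }L^1(Y').
\end{equation}

\textbf{Step 3:} passage to the limit. In the new variables, $hD^2y$ becomes
$$\frac h\rho\,\partial_rF_j\otimes e_1+h\,\partial_sF_j\otimes e_2+\partial_tF_j\otimes e_3.$$
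By \eqref{strong}, this converges in distributions to $v_{tt}\,e_1\otimes e_3\otimes e_3$. The lower limit of its total variation in $Y'$ is thus at least $|v_{tt}|(Y')$. Also $\int_{Y'}\hat g(F_j)\to\int_{Y'}g(v_t)$.

For the elastic energy we use the exact identity $\partial_1y\cdot\partial_2y=\partial_1u_2+\partial_2u\cdot\partial_1y$, that is,
$$h^{-1}F_je_1\cdot F_je_2=G_j+P_j\cdot F_je_1.$$
By Egorov's theorem, along a subsequence $F_j$ converges uniformly on a set $Y''\subset Y'$ of almost full measure. There $F_je_1\to e_1$ uniformly, so the right-hand side converges weakly in $L^2(Y'')$ to $G+v_s$. By \eqref{below} and weak lower semicontinuity,
$$\liminf_j\int_{Y'}h^{-2}\phi(F_j)\ge\int_{Y''}\mu(v_t)(v_s+G)^2.$$

Letting $Y''$ exhaust $Y'$ and $S'$ exhaust $S$, we obtain
$$Mf_M(a,b)\ge\sum_S\int_0^1J_g(V^{r,S})\dd r,\qquad V^{r,S}(s,t):=v(r,s,t)+\int_{\inf S}^sG(r,s')\dd s'.$$
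Because $G$ is independent of $t$, for a.e. $r$ the function $V^{r,S}$ is a pattern on $S\times(0,M)$ that is constant at each end of $S$. This proves \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The upper bound is Proposition \ref{upper}. In particular, minimizers satisfy $E^\eps(y^\eps)\le C\eps^{2/3}$. By Proposition \ref{relaxed}, every sequence of minimizers has a subsequence that generates an element of $\mathcal A$. The lower bound is then Proposition \ref{lower} with $g=0$. \qed

\section{Selecting minimizing sequences}\label{s6}

We now show that, under (H5), the outer wells can be removed from any cell pattern. The first lemma is the basic tool.

\begin{lemma}\label{proj}
Let $\zeta_-<0<\zeta_+$, and let $P$ be the $L^2(0,T)$ projection onto the closed convex set
$$\mathcal C=\{q\in H^1_0(0,T):\ \zeta_-\le q'\le\zeta_+\}.$$
Let $f\in H^1_0(0,T)$ be piecewise affine, with no slope in $(\zeta_-,\zeta_+)$. Then $(Pf)'\in\{\zeta_-,\zeta_+\}$ a.e., and $(Pf)'$ changes sign at most as many times as $f'$.
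\end{lemma}

\begin{proof}
Let $q=Pf$, and let $\Phi$ be a primitive of $q-f$. For $\varphi\in\mathcal C$ we have $\int(q-f)(\varphi-q)\ge0$, that is, $\int\Phi\varphi'\le\int\Phi q'$. So $q'$ maximizes $\int\Phi\xi$ among functions $\xi$ with mean zero and values in $[\zeta_-,\zeta_+]$. An exchange of mass shows that the essential supremum of $\Phi$ on $\{q'<\zeta_+\}$ is at most its essential infimum on $\{q'>\zeta_-\}$. After adding a constant to $\Phi$, we therefore have
$$q'=\zeta_+\ \text{ a.e. on }\{\Phi>0\},\qquad q'=\zeta_-\ \text{ a.e. on }\{\Phi<0\}.$$
Almost everywhere on $\{\Phi=0\}$ we have $q'-f'=\Phi''=0$. The common value lies in $[\zeta_-,\zeta_+]$ but not in $(\zeta_-,\zeta_+)$. This proves the first assertion.

Let $S$ be a component of $\{\Phi>0\}$ in $[0,T]$. The maximum of $\Phi$ over $\overline S$ is attained in $S$, at a point where $\Phi'=0$. This remains true if that point is $0$ or $T$, since $q=f=0$ there. So $\Phi$ is not strictly convex on $S$. If $f'\le\zeta_-$ a.e. in $S$, we would have $\Phi''\ge\zeta_+-\zeta_->0$. Hence $f'>0$ on a subinterval of $S$. Similarly, $f'<0$ on a subinterval of each component of $\{\Phi<0\}$.

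Now take points $t_0<\dots<t_k$, outside a null set, at which $q'$ alternates in sign. If $\Phi(t_i)=0$, then $f'(t_i)=q'(t_i)$. Otherwise, move $t_i$ within its component to a point where $f'$ has the sign of $q'$. No component contains two of the points, so their order is preserved. Thus $f'$ changes sign at least $k$ times.
\end{proof}

The projection is a contraction in $L^2$, whereas the elastic part of $J$ carries the weight $\mu(v_t)$. We remove the weight by a shear. This amounts to passing from a density to its quantile function, as in one-dimensional optimal transport.

\begin{lemma}\label{shear}
Let $v\in H^1_0((0,1)\times(0,T))$. Suppose that $v_t$ takes values in a compact interval that contains $0$ and on which $1+\sigma z>0$. Then
$$\tilde v\bigl(s,\,t+\sigma v(s,t)\bigr)=v(s,t)$$
defines a function $\tilde v\in H^1_0((0,1)\times(0,T))$. A slope $z$ of $v(s)$ becomes the slope $\tilde z=z/(1+\sigma z)$ of $\tilde v(s)$, and
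\begin{equation}\label{sh}
\iint\tilde v_s^2=\iint\frac{v_s^2}{1+\sigma v_t}.
\end{equation}
The inverse operation is the same one with $-\sigma$ in place of $\sigma$.
\end{lemma}

\begin{proof}
Extend $v$ by zero to $\R^2$. For each $s$, the map $t\mapsto t+\sigma v$ is bi-Lipschitz and preserves $[0,T]$. This gives the statements on the slopes and on the inverse. For smooth $v$ we have $\tilde v_s=v_s/(1+\sigma v_t)$, and \eqref{sh} is a change of variables.

In general, mollify $v$. The sheared functions converge uniformly to $\tilde v$, and the right-hand side of \eqref{sh} converges. So $\tilde v\in H^1_0$, and ``$\le$'' holds by lower semicontinuity. Mollifying $\tilde v$ instead gives ``$\ge$'', because $(\xi,z)\mapsto\xi^2/(1+\sigma z)$ is convex.
\end{proof}

\begin{proposition}\label{gain}
Assume {\rm(H5)}, and let $\chi$ be the indicator function of $\{z_-,z_+\}$. Then $\kappa$ is unchanged if only the slopes $z_\pm$ are allowed. Moreover,
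$$\kappa(\beta\chi)\ge\kappa+\beta-C\beta^3\qquad\text{for all }\beta\ge0,$$
where $C$ depends only on $\Z$ and the $\mu_i$.
\end{proposition}

\begin{proof}
By (H5), $p>0$ on $[z_1,z_N]$, so we can write $p(z)=p_0(1+\sigma z)$ with $p_0>0$. Let $v$ be a cell pattern and let $\tilde v$ be its shear. The map $z\mapsto\tilde z$ is increasing and preserves signs. We can therefore apply Lemma \ref{proj}, with $\zeta_\pm=\tilde z_\pm$, to almost every slice of $\tilde v$.

As $P$ is $1$-Lipschitz in $L^2$ and $P0=0$, the function $P\tilde v$ belongs to $H^1_0$, and $\iint(P\tilde v)_s^2\le\iint\tilde v_s^2$. Let $\hat v$ be obtained from $P\tilde v$ by undoing the shear. Its slopes are $z_\pm$, and \eqref{sh} and (H5) give
$$\iint\mu(\hat v_t)\hat v_s^2=\frac1{p_0}\iint(P\tilde v)_s^2\le\frac1{p_0}\iint\tilde v_s^2=\iint\frac{v_s^2}{p(v_t)}\le\iint\mu(v_t)v_s^2.$$

Fix $s$. Let $n_{\rm out}(s)$ count the maximal intervals on which $v_t>z_+$, together with those on which $v_t<z_-$. None of them is all of $(0,T)$, since $v_t$ has mean zero. We have
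$$\Var v_t=\Var\med\{z_-,v_t,z_+\}+\Var(v_t-z_+)^++\Var(z_--v_t)^+.$$
The first term is $z_+-z_-$ times the number of sign changes of $v_t$, so it is at least $\Var\hat v_t$ by Lemma \ref{proj}. The other two add up to at least $\gamma n_{\rm out}(s)$, where $\gamma$ is the smallest gap in $\Z$. Hence $\hat v$ is a cell pattern, and
\begin{equation}\label{strict}
J(\hat v)+\gamma\int_0^1n_{\rm out}\dd s\le J(v).
\end{equation}
This proves the first assertion.

On each interval $S$ counted by $n_{\rm out}$, the slope $v_t$ has constant sign and is bounded away from zero. So $\int_Sv^2\dd t\ge c|S|^3$, and
$$\beta|S|\le\gamma+\gamma^{-2}\beta^3|S|^3\le\gamma+C\beta^3\int_Sv^2\dd t.$$
Sum over $S$ and integrate in $s$. Poincar\'e's inequality gives $\iint v^2\le CJ(v)$. Using \eqref{strict} and $J(\hat v)\ge\kappa T$, we get
$$\beta\iint(1-\chi(v_t))\le J(v)-\kappa T+C\beta^3J(v),$$
that is,
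$$J_{\beta\chi}(v)\ge(\kappa+\beta)T-C\beta^3J(v).$$
For $\beta\le1$ we need only consider patterns with $J(v)\le(\kappa+1)T$, and the claim follows. For $\beta\ge1$ it follows from $\kappa(\beta\chi)\ge\kappa$, provided $C\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Apply Proposition \ref{lower} with $g=\beta\chi$. By Proposition \ref{gain}, its right-hand side is at least
$$\kappa\LL(\Omega)+\beta|\Omega|-C\beta^3\int_\Omega\ell^{4/3}\dd x.$$
Since $\sum_i\chi(z_i)\lambda_i=1-\lambda_{\rm out}$, we obtain
$$\liminf_j\eps_j^{-2/3}E^{\eps_j}(y^j)\ge\kappa\LL(\Omega)+\beta\int_\Omega\lambda_{\rm out}\dd x-C\beta^3.$$
Optimizing in $\beta$ gives \eqref{gap}.

Under (H4), Theorem \ref{T1} and \eqref{gap} force $\lambda_{\rm out}=0$ a.e. for every $\nu\in\mathcal B$. The constraint in \eqref{A} then gives $\nu=\nu^*$. The set $\mathcal B$ is not empty, because minimizers are bounded in $H^1$. \qed

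\medskip
The same argument applies to any $y^\eps$ with $E^\eps(y^\eps)\le\min E^\eps+o(\eps^{2/3})$.

\subsection{Proof of Theorem \ref{T3}}
\textbf{Step 1:} $\kappa$ is small when $\mu_N$ is small. Let $\mu_N<\mu_-$. Let $p_0(1+\sigma z)$ now be the affine function with values $1/\mu_-$ at $z_-$ and $1/\mu_N$ at $z_N$. Then $\sigma>0$ and $p_0\ge c/\mu_N$, with $c$ depending only on $\Z$.

Build the period-doubling pattern $\tilde v$ of Section \ref{s3}, of height $T$, with the slopes $\tilde z_-<0<\tilde z_N$ in place of $z_\pm$. As $\tilde z_N\le z_N$, the height of each sawtooth is at most $z_N$ times its period. Lemma \ref{interp} therefore gives $\iint\tilde v_s^2\le CT^3$ and $\int_0^1n(\tilde v(s))\dd s\le C$, where $C$ depends only on $\Z$.

Undoing the shear gives a cell pattern $v$ with slopes $z_-$ and $z_N$. By \eqref{sh}, $J(v)\le CT^3/p_0+C$. Taking $T=p_0^{1/3}$, we find $\kappa\le C\mu_N^{1/3}$.

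\textbf{Step 2:} avoiding $z_N$ has a fixed cost. Let $\chi_N$ be the indicator function of $\{z_N\}$, and let $\mu'=\min_{i<N}\mu_i$. Suppose that a cell pattern satisfies $J_{\beta\chi_N}(v)\le KT$. Then $|\{v_t=z_N\}|\le KT/\beta$. By \eqref{L1}, and by the Cauchy--Schwarz inequality on this set and on its complement,
$$\frac cK\le\frac1T\iint|v_s|\le\Bigl(\frac K{\mu'}\Bigr)^{1/2}+\frac K{(\beta\mu_N)^{1/2}}.$$
Define $\kappa_0$ by $c/\kappa_0=2(\kappa_0/\mu')^{1/2}$. For $K=\kappa_0$ and large $\beta$, the inequality is impossible. So $\kappa(\beta\chi_N)\ge\kappa_0$ for large $\beta$, and $\kappa_0$ does not depend on $\mu_N$.

Now suppose that $\nu\in\mathcal B$ has $\lambda_N=0$ a.e. By Theorem \ref{T1} and Proposition \ref{lower},
$$\kappa\LL(\Omega)\ge\int_\Omega\ell^{-2/3}\kappa(\ell^{2/3}\beta\chi_N)\dd x\qquad\text{for every }\beta>0.$$
Letting $\beta\to\infty$ gives $\kappa\ge\kappa_0$. This contradicts Step 1 when $\mu_N$ is small. \qed

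\section{Remarks on the assumptions}\label{s7}

We first explain the scope of (H2). Consider wells $SO(3)V_j$ with $V_je=\lambda e$ and $\det V_j=\Delta$, for a fixed unit vector $e$. Bhattacharya and Dolzmann \cite{BD} proved that their quasiconvex hull consists of the matrices $\bar F$ such that
$$\det\bar F=\Delta,\qquad\bar F^T\bar Fe=\lambda^2e,\qquad|\bar F\xi|\le\max_j|V_j\xi|\quad\text{for all }\xi.$$
On the relative boundary of the hull, equality holds for some nonzero $\xi\perp e$. Let $\bar y(x)=\bar Fx$ for such an $\bar F$ outside the wells. Use $\bar F\Omega$ as the reference configuration, with $e_1$ parallel to $\bar F\xi$ and $e_2$ parallel to $\bar Fe$. Then $\bar y$ becomes the identity and (H2) holds. The half-turn about $e$ becomes the half-turn about $e_2$. The norm in \eqref{E} changes, which is why we allowed an arbitrary one.

For a typical datum $N=2$, and the new information is Theorem \ref{T1}. The selection problem arises when three or more wells attain the maximum. An example is a parent phase lying on the shear line that joins two variants of martensite.

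Hypothesis (H4) is used only to match the two bounds. On a bounded domain the twins must also branch in the direction $e_1$, and the lower bound does not see the energy of the strain $\partial_1u_1$. We do not know whether adding a term $\alpha_i(\partial_1v)^2$ to the scalar model gives the correct limit in that case. A heuristic count suggests caution, since thin plates of the conjugate twin can relax a compression along $e_1$ at a cost of the same order $\eps^{2/3}$.

\subsection{Two examples}
Let $\K$ satisfy (H2), and let $\phi(F)=\dist^2(F,\K)$. Then (H1) and (H3) hold. Minimizing over infinitesimal rotations gives $\alpha_i=1$ and $\mu_i=1/2$ for all $i$, so (H5) holds too. On every cylinder, Theorems \ref{T1} and \ref{T2} therefore give the exact asymptotic energy and $\mathcal B=\{\nu^*\}$.

The second example is a frame-indifferent extension of the potentials in \cite{DP}. Let $W(z)=\prod_i(z-z_i)^2$. Let $\mu$ be a smooth function bounded between two positive constants, and let $\psi(\tau)=\vartheta\tau^2+\tau^4$ with $\vartheta\ge0$. With $C=F^TF$, set
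$$\phi(F)=W(C_{13})+\mu(C_{13})\,|Fe_2-(\cof F)e_2|^2+(C_{22}-1)^2+\psi(C_{11}-1)+\psi(C_{33}-1-C_{13}^2).$$
This density is smooth and satisfies (H1)--(H3). It vanishes exactly on $\bigcup_iSO(3)A_i$, and $\phi(I+z\,e_1\otimes e_3)=W(z)$. Its moduli $\mu_i$ are the values $\mu(z_i)$. Testing with $b=-z_ie_1-e_3$ gives
$$\alpha_i\le4\vartheta\bigl(1+(1+z_i^2)^2\bigr).$$
So (H4) holds on cylinders for every $\vartheta$, and on every bounded Lipschitz domain for $\vartheta=0$.

In either case, take three wells $z_1<0<z_2<z_3$, so that $\mathcal A$ is infinite-dimensional. If $\mu\equiv1$, then $\mathcal B$ consists of the laminate of $A_1$ and $A_2$ alone, as the one-dimensional model predicts. If $\mu(z_1)=\mu(z_2)=1$ and $\mu(z_3)$ is small, then $\mathcal A$ and $W$ are unchanged, but every element of $\mathcal B$ gives positive weight to $A_3$.

\end{document}
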